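\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{\bf Bipartite Vertex Cover in the CONGEST Model\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
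\maketitle

\begin{abstract}
We determine the randomized round complexity of the minimum vertex cover problem on bipartite graphs in the \CONGEST model. For every $\eps$ between $0$ and a small constant, a $(1+\eps)$-approximation in expectation takes $\Theta\big(\min\big\{n,\frac{\log(2+\eps n)}{\eps}\big\}\big)$ rounds. Faour and Kuhn had obtained $O\big(\frac{\log n}{\eps^3}\big)$ rounds for the approximate problem and $O(n\log n)$ rounds for the exact one. Our bound of $O\big(\frac{\log(2+\eps n)}{\eps}\big)$ also holds with node weights, and our $O(n)$-round exact algorithm is deterministic. Within $O\big(\frac{\log n}{\eps}\big)$ rounds, we achieve the approximation ratio with high probability, which improves on the best known bound even for the \LOCAL model. Without randomization, we get a $(1+\eps)$-approximation in $\tilde O\big(\frac{\log^2 n}{\eps}\big)$ rounds.
\end{abstract}

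\section{Introduction \& Related Work}

A vertex cover of a graph $G=(V,E)$ is a set of nodes that meets every edge. The minimum vertex cover (MVC) problem asks for a cover of least size or, if the nodes have weights, of least weight. We write $\OPT$ for this least value. In the distributed version, $G$ is also the communication network, and each of its $n$ nodes has to decide whether it joins the cover. Messages are unbounded in the \LOCAL model and have $O(\log n)$ bits in the \CONGEST model. We show that on bipartite graphs, the restriction to small messages costs a randomized algorithm only a constant factor in time, however small the permitted error is.

\medskip
\noindent\textbf{Unbounded messages.}
In the \LOCAL model, one can split the graph into clusters of small diameter, for instance by the random shifts of Miller, Peng, and Xu~\cite{MPX13}, and solve each cluster optimally. This gives a $(1+\eps)$-approximation in expectation in $O\big(\frac{\log n}{\eps}\big)$ rounds. Chang and Li~\cite{CL23} achieve the same ratio with high probability in $O\big((\log\log n+\log\frac1\eps)^3\cdot\frac{\log n}{\eps}\big)$ rounds. G\"o\"os and Suomela~\cite{GS14} proved that bipartite graphs require $\Omega(\log n)$ rounds for some constant $\eps$, and Faour, Fuchs, and Kuhn~\cite{FFK21} extended this to $\Omega\big(\frac{\log n}{\eps}\big)$. The last bound presumes that $\eps$ is not too small in terms of $n$, because $O(n)$ rounds always suffice in the \LOCAL model.

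\medskip
\noindent\textbf{Small messages and bipartite graphs.}
Our starting point is the work of Faour and Kuhn~\cite{FK20} on unweighted bipartite graphs in the \CONGEST model. They turn approximate matchings into approximate covers and obtain the ratio $1+\eps$ in expectation in $O\big(\frac{\log n}{\eps^3}\big)$ rounds, and deterministically in $\poly\big(\frac{\log n}{\eps}\big)$ rounds. The deterministic algorithm uses a subroutine with a bound of $O\big(\frac{\log^4 n}{\eps^8}\big)$ rounds. From the matching algorithm of~\cite{AKO18}, they also derive an exact algorithm with running time $O(\OPT\log\OPT)$. A deterministic $\poly\big(\frac{\log n}{\eps}\big)$-round algorithm for weighted graphs followed in~\cite{FFK21}.

\medskip
\noindent\textbf{The fractional problems.}
For linear programming relaxations, first-order methods reach a nearly linear dependence on $1/\eps$. This was shown for bipartite matching in the streaming model by Assadi et al.~\cite{AJJST22}, and for parallel packing and covering by Diakonikolas and Kornowski~\cite{DK26}. Closest to our work, Cohen and Roghani~\cite{CR26} recently gave a deterministic \CONGEST algorithm for $(1-\eps)$-approximate fractional matching in unweighted graphs of maximum degree $\Delta$ that takes $O\big(\frac{\log\Delta}{\eps}\big)$ rounds. The rate $1/\eps$ for a relaxation is therefore not a contribution of ours. However, for $\eps=1/n$ their bound is again $O(n\log n)$, and rounding inside random-shift clusters does not give a guarantee with high probability. We overcome both limitations.

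\subsection{Contributions}

All our algorithms allow positive integer node weights bounded by $n^{O(1)}$, and none of them is given the bipartition. We begin by removing the logarithmic factor from the exact algorithm of~\cite{FK20}.

\begin{theorem}\label{thm:exact}
A minimum vertex cover of a bipartite graph can be computed deterministically in $O(\OPT)$ \CONGEST rounds. For unweighted graphs, this is $O(n)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:rand}
Let $\eps\in(0,1]$ and $n^{-O(1)}\le\delta\le1/2$. There is a randomized \CONGEST algorithm that runs for
\[
O\Big(\frac{\log(2+\eps n)+\log(1/\delta)}{\eps}\Big)
\]
rounds on any bipartite $n$-node graph and always outputs a vertex cover. The weight of the cover is at most $(1+\eps)\OPT$ in expectation, and it is at most $(1+\eps)\OPT$ with probability at least $1-\delta$.
\end{theorem}

In particular, $O\big(\frac{\log n}{\eps}\big)$ rounds give the ratio $1+\eps$ with high probability. The proof also yields a low-diameter decomposition of arbitrary graphs with a high-probability guarantee in $O\big(\frac{\log n}{\eps}\big)$ \CONGEST rounds (Corollary~\ref{cor:ldd}). The decomposition of~\cite{CL23} takes $O\big(\log^3\frac1\eps\cdot\frac{\log n}{\eps}\big)$ \LOCAL rounds.

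For constant $\delta$, Theorem~\ref{thm:rand} is optimal. The matching lower bound follows from known ideas, and we include it to have a statement for the whole range of $\eps$.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that for $3/n\le\eps\le\eps_0$, every \LOCAL algorithm that outputs a vertex cover of expected size at most $(1+\eps)\OPT$ on all unweighted bipartite $n$-node graphs needs $\Omega\big(\frac{\log(2+\eps n)}{\eps}\big)$ rounds.
\end{theorem}

The problem only gets harder as $\eps$ decreases. The three theorems thus show that its complexity on unweighted graphs is $\Theta\big(\min\big\{n,\frac{\log(2+\eps n)}{\eps}\big\}\big)$ for all $\eps\le\eps_0$, in both models. Finally, we improve the deterministic approximation. We write $\tilde O(f)$ for $f\cdot\poly\log f$.

\begin{theorem}\label{thm:det}
For $\eps\in(0,1]$, a vertex cover of weight at most $(1+\eps)\OPT$ of a bipartite $n$-node graph can be computed deterministically in $\tilde O\big(\frac{\log^2n}{\eps}\big)$ \CONGEST rounds.
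\end{theorem}

This does not match the lower bound. We reach $O\big(\frac{\log(2+\eps n)}{\eps}\big)$ rounds deterministically only if the diameter is at most of that order (Theorem~\ref{thm:diam}). Whether this is possible on all bipartite graphs remains open.

\subsection{Our Techniques in Brief}

Faour and Kuhn build $O(1/\eps)$ candidate covers from the layers of an alternating search, and they keep the best one. We also keep the best of $O(1/\eps)$ candidates, but ours are level sets of a potential $a\in\mathbb{R}_{\ge0}^V$. For a scale $\tau$, the potential nearly minimizes
\[
\sum_{v\in V}w_va_v+\sum_{uv\in E}\min\{w_u,w_v\}\,\ee^{\tau-a_u-a_v}.
\]
This is the usual entropic smoothing of the vertex cover relaxation (cf.~\cite{Nes05}). As a fractional cover, $a/\tau$ can have a relative error of order $\frac{\log n}{\tau}$. Our key observation is that its \emph{best} level set has a relative error of only $O\big(\frac{\log(2+n/\tau)}{\tau}\big)$. The reason is that a typical threshold has only about $n/\tau$ potentials near it, and this number takes over the role of the degree. For $\tau=\Theta(n)$, the logarithm disappears.

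We compute the potential by an accelerated gradient method in the form described by Tseng~\cite{Tse08}. The scale is doubled in stages, as is common in optimal transport (see, e.g.,~\cite{Sch19}). The objective is not globally smooth, but we show that the iterates never leave a region where it is. The key observation is used a second time to bound the error caused by each doubling.

Comparing the candidates requires clusters of small diameter. We show that it is enough to cluster half of the relevant weight, because the other half can afterwards be treated with lower precision and thus faster. To cluster half of the weight with high probability, we follow Chang and Saranurak~\cite{CS19} and Chang and Li~\cite{CL23}: random shifts are concentrated on nodes with light neighborhoods, and heavy neighborhoods are handled separately. As in~\cite{CL23}, we cut balls around sampled nodes for this purpose. Since we only aim for a constant fraction, a single batch of balls with overlap $O(\log\frac1\delta)$ suffices, and such a batch can be handled with small messages.

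\section{Model and Definitions}\label{sec:model}

\noindent\textbf{Communication Model:}
The network is a simple, not necessarily connected graph $G=(V,E)$. Its nodes have distinct $O(\log n)$-bit identifiers. In each synchronous round, $O(\log n)$ bits may cross each edge in each direction, and local computation is free~\cite{Pel00}. Node $v$ knows its weight $w_v$, the number $n$, and a polynomial bound on all weights. As the weights are integers, we may assume that $\eps\ge n^{-O(1)}$. In a component of diameter $D$, a BFS tree can be built in $O(D)$ rounds, and $q$ sums can be computed over it and announced in $O(D+q)$ rounds.

\smallskip
\noindent\textbf{Notation:}
We write $E_v$ for the set of edges at $v$ and $\ball(v,r)$ for the set of nodes within distance $r$ of $v$. For a vector $z$ and a set $S$, we let $z(S)=\sum_{i\in S}z_i$. Summing over the nodes of an optimal cover shows that every $y\in\mathbb{R}_{\ge0}^E$ satisfies
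\begin{equation}\label{eq:weak}
y(E_v)\le c\,w_v\ \text{ for all }v\quad\Longrightarrow\quad y(E)\le c\cdot\OPT.
\end{equation}
By the weighted form of K\H{o}nig's theorem, a bipartite graph has a vector $y\ge0$ with $y(E_v)\le w_v$ for all $v$ and $y(E)=\OPT$.

\smallskip
\noindent\textbf{Carvings:}
A \emph{mass function} $\mu$ assigns an integer $0\le\mu_v\le n^{O(1)}$ to each node. For $X\subseteq V$, let $\partial X$ contain both endpoints of every edge that has exactly one endpoint in $X$. For an integer $s\ge1$, an \emph{$s$-carving} is a family $\calX$ of possibly overlapping node sets with
\[
\sum_{X\in\calX}\mu(\partial X)\le 6\mu(V)/s.
\]
Its \emph{residue} is the mass of the nodes that lie in none of the sets. Adapting a term from~\cite{FK20}, we call a family \emph{$(s,t)$-routable} if the following two conditions hold.
\begin{itemize}
\item Each set $X$ has a distinct $O(\log n)$-bit name and a proper $2$-coloring of $G[X]$. Its members know the name and their own color.
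\item In $t$ rounds, all sets can simultaneously compute $s$ sums of $O(\log n)$-bit numbers held by their members and announce the results to their members.
\end{itemize}

\section{Approximating MVC on Graphs of Small Diameter}\label{sec:diam}

In this section, $G=(V,E)$ is bipartite and the nodes know a number $1\le N\le n^{O(1)}$. We assume that
\begin{equation}\label{eq:N}
\text{all degrees are at most }N\qquad\text{and}\qquad\min\{|V|,\OPT\}\le N.
\end{equation}
The choice $N=n$ always works, and a different one is only needed for Theorem~\ref{thm:exact}. Our goal is the following lemma.

\begin{lemma}\label{lem:cand}
For $n^{-O(1)}\le\eps\le1$, there are a number $q=O(1/\eps)$, determined by $\eps$ and $N$, and a deterministic $O\big(\frac{\log(2+\eps N)}{\eps}\big)$-round \CONGEST algorithm with the following property. For every bipartition of $G$, its output defines $q$ vertex covers, the lightest of which has weight at most $(1+\eps)\OPT$. A node that knows its side can tell which of the covers contain it. If only the degree bound in \eqref{eq:N} holds, the $q$ sets are still vertex covers.
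\end{lemma}

\subsection{Covers from Potentials}

For an edge $e=uv$, let $\bar w_e=\min\{w_u,w_v\}$. For $\tau\in\mathbb{R}$ and $a\in\mathbb{R}_{\ge0}^V$, define
\[
y_e(\tau,a)=\bar w_e\,\ee^{\tau-a_u-a_v},\qquad
\lambda_v(\tau,a)=\frac1{w_v}\sum_{e\in E_v}y_e(\tau,a),\qquad
F(\tau,a)=\sum_{v\in V}w_va_v+\sum_{e\in E}y_e(\tau,a).
\]
We call $\lambda_v$ the \emph{load} of $v$. The function $F$ is jointly convex in $(\tau,a)$, and $\partial F/\partial a_v=w_v(1-\lambda_v)$. Since $F(\tau,a)\ge\sum_vw_va_v$, the minimum over $a\ge0$ is attained at some $a^\tau$. We set
\[
y^\tau=y(\tau,a^\tau),\qquad \sigma^\tau_v=w_v-y^\tau(E_v),\qquad P(\tau)=F(\tau,a^\tau),\qquad Q(\tau)=P(\tau)-\tau\cdot\OPT.
\]
We also fix an optimal cover $C^*$ and, for $\tau>0$, let $\kappa(\tau)=\ln(\ee+N/\tau)$. Note that $1\le\kappa(2\tau)\le\kappa(\tau)\le2\kappa(2\tau)$.

\begin{lemma}\label{lem:basic}
The function $Q$ is nonnegative and nonincreasing on $\mathbb{R}$. For $\tau>0$, the following hold.
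\begin{enumerate}
\item[(a)] We have $\sigma^\tau_v\ge0$, $\sigma^\tau_va^\tau_v=0$, and $a^\tau_v\le\tau+\ln N$ for all $v$. Moreover, $y^\tau(E)\le\OPT$, and the nodes with $a^\tau_v>0$ have total weight at most $2\OPT$.
\item[(b)] We have $Q(\tau)\le(1+\ln N)\OPT$ and $Q(\tau)-Q(2\tau)\le\tau\,(\OPT-y^\tau(E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z\ge0$ with $z(E_v)\le w_v$ for all $v$ and $z(E)=\OPT$. Since $z_e\le\bar w_e$,
\[
F(\tau,a)\ge\sum_{uv\in E}z_{uv}\big(a_u+a_v+\ee^{\tau-a_u-a_v}\big)\ge\tau\cdot\OPT,
\]
so $Q\ge0$. For $t\ge0$, we have $F(\tau+t,a+t\mathbf 1_{C^*})\le F(\tau,a)+t\cdot\OPT$, so $Q$ is nonincreasing.

The first two claims of (a) are the optimality conditions for $a^\tau$. If $a^\tau_v>0$, then $w_v=y^\tau(E_v)\le Nw_v\ee^{\tau-a^\tau_v}$, which gives the third. These nodes have total weight at most $2y^\tau(E)$, and $y^\tau(E)\le\OPT$ by~\eqref{eq:weak}.

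For (b), the vector $(\tau+\ln N)\mathbf 1_{C^*}$ has loads at most $1$, so the first bound follows from~\eqref{eq:weak}. The tangent plane of $F$ at $(\tau,a^\tau)$ gives
\[
P(2\tau)\ge P(\tau)+\tau y^\tau(E)+\sum_v\sigma^\tau_v(a^{2\tau}_v-a^\tau_v)\ge P(\tau)+\tau y^\tau(E),
\]
which is the second bound.
\end{proof}

Given $(\tau,a)$ and a bipartition $(A,B)$, we place the nodes on the real line. A node $u\in A$ has position $\varphi_u=a_u+4$, and a node $v\in B$ has position $\varphi_v=\tau-a_v$. A threshold $\theta$ defines the set
\[
C_\theta=\{u\in A:\varphi_u\ge\theta\}\cup\{v\in B:\varphi_v<\theta\}.
\]

\begin{lemma}\label{lem:round}
Let $\tau\ge64\ln(\ee+N)$ and let $a\ge0$ satisfy $\lambda_v(\tau,a)\le30$ for all $v$. Set $\Gamma=F(\tau,a)-P(\tau)$, $b=8\kappa(\tau)$, $q=\lfloor\tau/(2b)\rfloor$, and $\theta_i=\tau/4+ib$ for $1\le i\le q$. Then each $C_{\theta_i}$ is a vertex cover, and
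\[
\min_i w(C_{\theta_i})\le y^\tau(E)+O\Big(\frac{\Gamma+\kappa(\tau)\OPT}{\tau}\Big).
\]
\end{lemma}

\begin{proof}
Write $y=y^\tau$, $\sigma=\sigma^\tau$, $\hat y=y(\tau,a)$, and $\kappa=\kappa(\tau)$. The assumption on $\tau$ gives $q\ge\tau/(4b)$. For an edge $e=uv$ with $u\in A$, let $\ell_e=\varphi_u-\varphi_v$. Then $\hat y_e=\bar w_e\ee^{4-\ell_e}$. The load bound implies $\hat y_e\le30\bar w_e$, so $\ell_e>0$ and every $C_\theta$ is a cover. Both endpoints of $e$ lie in $C_\theta$ exactly if $\varphi_v<\theta\le\varphi_u$, and we then say that $e$ \emph{spans} $\theta$. Hence,
\begin{equation}\label{eq:cover}
w(C_\theta)=y(E)+\sigma(C_\theta)+y(\{e:e\text{ spans }\theta\}).
\end{equation}
If we substitute $w_v=\sigma_v+y(E_v)$ in $F(\tau,a)-F(\tau,a^\tau)$ and use $\sigma_va^\tau_v=0$, we obtain
\begin{equation}\label{eq:gap}
\Gamma=\sum_v\sigma_va_v+\sum_e\KL_e,\qquad\text{where }\ \KL_e=y_e\ln\frac{y_e}{\hat y_e}-y_e+\hat y_e\ge0.
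\end{equation}

All thresholds lie in $[\tau/4,3\tau/4]$. Each $C_{\theta_i}$ is therefore contained in $U=\{v:a_v\ge\tau/8\}$, and \eqref{eq:gap} gives $\sigma(C_{\theta_i})\le8\Gamma/\tau$. Lemma~\ref{lem:basic}(b) implies $P(\tau)\le2\tau\OPT$, so
\[
w(U)\le8F(\tau,a)/\tau\le8\Gamma/\tau+16\OPT.
\]
If $\Gamma>\tau\OPT$, this already proves the lemma. Otherwise, $|U|\le\min\{|V|,24\OPT\}\le24N$. It remains to bound the last term of~\eqref{eq:cover} for some threshold.

We measure how crowded a threshold is by $\rho(\theta)=\sum_{v\in U}\ee^{-|\theta-\varphi_v|/4}$. As $b\ge8$, each node contributes at most $2/(1-\ee^{-2})<3$ to $\sum_i\rho(\theta_i)$. Call $\theta_i$ \emph{good} if $\rho(\theta_i)\le144N/q$. At least $q/2$ thresholds are good, and each good threshold $\theta$ satisfies
\begin{equation}\label{eq:good}
\rho(\theta)=O(\kappa N/\tau)=O(\ee^{2\kappa})=O(\ee^{b/4}).
\end{equation}
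Let $E'$ be the set of edges that have $\ell_e>b$ and span a good threshold. We claim that
\begin{equation}\label{eq:long}
\sum_{e\in E'}\bar w_e\ee^{-\ell_e/2}=O(\OPT).
\end{equation}
Consider a node $z\in C^*$ that is incident to $E'$. All edges of $E'$ at $z$ span one common good threshold $\theta$. For $z\in A$, it is the largest good threshold that is at most $\varphi_z$, and for $z\in B$, it is the smallest one above $\varphi_z$. Such an edge $e=zz'$ has $z'\in U$ and $\ell_e\ge\max\{b,|\theta-\varphi_{z'}|\}$. These edges thus contribute at most $w_z\ee^{-b/4}\rho(\theta)$ to the sum, which is $O(w_z)$ by~\eqref{eq:good}. Summing over $z\in C^*$ proves~\eqref{eq:long}.

An edge outside $E'$ spans at most one good threshold, and an edge $e\in E'$ spans at most $2\ell_e/b$ of them. The inequality $t\le\ee^t-1$ for $t=\ell_e/2-\ln(y_e/\hat y_e)$, multiplied by $y_e$, shows that
\[
y_e\ell_e/2\le\KL_e+\hat y_e\ee^{\ell_e/2}=\KL_e+\ee^4\,\bar w_e\ee^{-\ell_e/2}.
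\]
By \eqref{eq:gap} and \eqref{eq:long}, the average of the last term of~\eqref{eq:cover} over the good thresholds is thus at most
\[
\frac2q\Big(y(E)+\frac4b\big(\Gamma+O(\OPT)\big)\Big)=O\Big(\frac{\Gamma+\kappa\,\OPT}{\tau}\Big).\qedhere
\]
\end{proof}

We can apply the lemma to $a=a^\tau$, for which $\Gamma=0$. Since no cover is lighter than $\OPT$, it gives $\OPT-y^\tau(E)=O(\kappa(\tau)\OPT/\tau)$. Together with Lemma~\ref{lem:basic}(b), we get
\begin{equation}\label{eq:drift}
Q(\tau)-Q(2\tau)=O(\kappa(\tau)\OPT)\qquad\text{for }\tau\ge64\ln(\ee+N).
\end{equation}

\subsection{Computing the Potentials}

Let $\eta=1/64$ and $T_j=2^j\cdot64\lceil\ln(\ee+N)\rceil$. Each node $v$ holds a potential $a_v$ and a speed $x_v\in[0,2]$, both initially $0$. The scale starts at $\tau=-\ln N$. It evolves independently of the graph, so all nodes know it. After exchanging their weights with their neighbors, the nodes run stages $j=1,2,\dots$ as follows.

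\begin{mdframed}[backgroundcolor=gray!10]
\textbf{Computing Potentials: Stage \boldmath$j\ge1$}\\[1mm]
Let $T=T_j$ and $\gamma=\eta/T$. Every node $v$ repeats the following $3/\gamma$ times.
\begin{enumerate}
\item Set $\tau'=(1-\gamma)\tau+\eta$, \ $\tilde x_v=(1-\gamma)x_v$, \ and \ $c_v=(1-\gamma)a_v+\eta\tilde x_v$.
\item Send $c_v$, rounded to the nearest multiple of $\gamma$, to all neighbors. Let $\hat\lambda_v$ be the load $\lambda_v(\tau',c)$, evaluated with the rounded values of the neighbors.
\item Let $x'_v$ be the point of $[0,2]$ closest to $\tilde x_v+\eta(\hat\lambda_v-1)$, and set $a'_v=(1-\gamma)a_v+\eta x'_v$.
\item Replace $(\tau,a_v,x_v)$ by $(\tau',a'_v,x'_v)$.
\end{enumerate}
\end{mdframed}

By induction, $a_v$ and $c_v$ stay in $[0,2T]$, so a message has $O(\log T)$ bits. Each iteration multiplies $T-\tau$ by $1-\gamma$. Hence, $\tau\le T$ at all times, and $\tau\in[T/2,T]$ at the end of the stage. We also have
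\begin{equation}\label{eq:close}
|\hat\lambda_v-\lambda_v(\tau',c)|\le\gamma\lambda_v(\tau',c)\qquad\text{and}\qquad|a'_v-c_v|=\eta|x'_v-\tilde x_v|\le2\eta.
\end{equation}
We first show that an overloaded node speeds up quickly enough to keep its load bounded. This step uses only the degree bound in~\eqref{eq:N}.

\begin{lemma}\label{lem:load}
At all times, $\lambda_v(\tau,a)\le4\ee^{x_v}\le30$ for every node $v$.
\end{lemma}

\begin{proof}
The initial loads are at most $1$. Consider one iteration, and let $\lambda=\lambda_v(\tau,a)$ and $\lambda'=\lambda_v(\tau',a')$. Each edge $e=uv$ satisfies
\[
y_e(\tau',a')=\bar w_e^{\,\gamma}\cdot y_e(\tau,a)^{1-\gamma}\cdot\ee^{\eta(1-x'_u-x'_v)}.
\]
H\"older's inequality, the bound $\gamma\ln N\le\eta/2$, and the induction hypothesis give
\[
\lambda'\le N^\gamma\lambda^{1-\gamma}\ee^{\eta(1-x'_v)}\le4\ee^{x_v+\eta(3/2-x'_v)}.
\]
If $\lambda'\le4$, there is nothing to show. Otherwise, \eqref{eq:close} implies $\hat\lambda_v\ge(1-\gamma)\ee^{-4\eta}\lambda'\ge3$, and thus $\tilde x_v+\eta(\hat\lambda_v-1)\ge x_v-2\gamma+2\eta\ge x_v+3\eta/2$. Hence, $x'_v=2$ or $x'_v\ge x_v+3\eta/2$. In both cases, $x_v+\eta(3/2-x'_v)\le x'_v$.
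\end{proof}

\begin{lemma}\label{lem:conv}
At the end of stage $j$, we have $F(\tau,a)-P(\tau)=O(\kappa(T_j)\OPT)$.
\end{lemma}

\begin{proof}
We use the inner product $\langle z,z'\rangle=\sum_vw_vz_vz'_v$ and its norm. Fix a stage and let $x^*=a^T/T$. By Lemma~\ref{lem:basic}(a), $x^*\in[0,2]^V$ and $\|x^*\|^2\le8\OPT$. We track the quantity
\[
Z=\big[F(\tau,a)-\tau\OPT-Q(T)\big]+\tfrac12\|x-x^*\|^2.
\]
Since $Q(T)\le Q(\tau)$, the bracket is at least $F(\tau,a)-P(\tau)\ge0$. It therefore suffices to bound $Z$.

Consider one iteration. Let $g_v=1-\lambda_v(\tau',c)$, so that $g$ is the gradient of $F(\tau',\cdot)$ at $c$ for our inner product, and let $\hat g_v=1-\hat\lambda_v$. By Lemma~\ref{lem:load} and~\eqref{eq:close}, all loads on the segment from $c$ to $a'$ are at most $30\ee^{4\eta}\le32$. On this segment, the second derivative of $F(\tau',\cdot)$ in a direction $d$ is $\sum_{uv\in E}y_{uv}(d_u+d_v)^2\le64\|d\|^2$. As $a'-c=\eta(x'-\tilde x)$ and $64\eta^2\le1$, we obtain
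\begin{equation}\label{eq:smooth}
F(\tau',a')\le F(\tau',c)+\eta\langle g,x'-\tilde x\rangle+\tfrac12\|x'-\tilde x\|^2.
\end{equation}
The vector $x'$ is the projection of $\tilde x-\eta\hat g$ onto $[0,2]^V$, and therefore
\begin{equation}\label{eq:proj}
\eta\langle\hat g,x'-x^*\rangle\le\langle\tilde x-x',x'-x^*\rangle=\tfrac12\|\tilde x-x^*\|^2-\tfrac12\|x'-x^*\|^2-\tfrac12\|x'-\tilde x\|^2.
\end{equation}
The point $(\tau',c+\eta(x^*-\tilde x))$ equals $(1-\gamma)(\tau,a)+\gamma(T,a^T)$. Using the convexity of $F$ twice, we get
\begin{equation}\label{eq:convex}
F(\tau',c)+\eta\langle g,x^*-\tilde x\rangle\le F\big(\tau',c+\eta(x^*-\tilde x)\big)\le(1-\gamma)F(\tau,a)+\gamma P(T).
\end{equation}
The sum of \eqref{eq:smooth}, \eqref{eq:proj}, and \eqref{eq:convex} is
\[
F(\tau',a')+\tfrac12\|x'-x^*\|^2\le(1-\gamma)F(\tau,a)+\gamma P(T)+\tfrac12\|\tilde x-x^*\|^2+\eta\langle g-\hat g,x'-x^*\rangle.
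\]
By~\eqref{eq:weak}, $\sum_vw_v\lambda_v(\tau',c)\le64\OPT$, so \eqref{eq:close} bounds the last term by $2\gamma\OPT$. Convexity gives $\|\tilde x-x^*\|^2\le(1-\gamma)\|x-x^*\|^2+8\gamma\OPT$. We now subtract the identity
\[
\tau'\OPT+Q(T)=(1-\gamma)\big(\tau\OPT+Q(T)\big)+\gamma P(T)
\]
and find that the new value of $Z$ is at most $(1-\gamma)Z+6\gamma\OPT$. Over the whole stage, $Z$ thus changes to at most $Z/20+6\OPT$.

Let $Z_j$ be the value at the end of stage $j$. Stage $1$ starts with $Z\le(5+\ln N)\OPT$. As $\kappa(T_1)=\Omega(1+\ln N)$, we have $Z_1=O(\kappa(T_1)\OPT)$. When stage $j+1$ begins, the bracket in $Z$ grows by $Q(T_j)-Q(2T_j)$, which is $O(\kappa(T_j)\OPT)$ by~\eqref{eq:drift}. In addition, $x^*$ is replaced by a vector $x^{**}$, and
\[
\tfrac12\|x-x^{**}\|^2\le\|x-x^*\|^2+\|x^*-x^{**}\|^2\le\|x-x^*\|^2+16\OPT.
\]
Stage $j+1$ hence starts with $Z\le2Z_j+O(\kappa(T_j)\OPT)$. Since $\kappa(T_j)\le2\kappa(T_{j+1})$, we conclude that
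\[
\frac{Z_{j+1}}{\kappa(T_{j+1})}\le\frac15\cdot\frac{Z_j}{\kappa(T_j)}+O(\OPT),
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cand}}]
By Lemmas~\ref{lem:round}, \ref{lem:load}, and~\ref{lem:conv}, there is a constant $c_0\ge1$ such that after stage $j$, the lightest cover $C_{\theta_i}$ has weight at most $(1+c_0\kappa(T_j)/T_j)\OPT$. That the sets are covers depends only on Lemma~\ref{lem:load}, and thus only on the degree bound. We stop after the first stage with $T_j/\kappa(T_j)\ge c_0/\eps$. This ratio is $O(1)$ for $j=1$, and it grows by a factor of at most $4$ per stage. It is therefore $O(1/\eps)$ when we stop, and so is $q$. As $T_j\ge1/\eps$, we have $\kappa(T_j)\le\ln(\ee+\eps N)$. The total number of rounds is $O(T_j)=O\big(\frac{\log(2+\eps N)}{\eps}\big)$.
\end{proof}

A BFS tree provides a bipartition and lets us compare the $q$ covers. With $N=n$, we get the following.

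\begin{theorem}\label{thm:diam}
In a connected bipartite graph of diameter $D$, a vertex cover of weight at most $(1+\eps)\OPT$ can be computed deterministically in $O\big(D+\frac{\log(2+\eps n)}{\eps}\big)$ \CONGEST rounds.
\end{theorem}

For unweighted graphs, the choice $\eps=1/n$ already gives an optimal cover in $O(n)$ rounds. To get $O(\OPT)$ rounds, we first remove nodes of high degree by the rule of Buss~\cite{BG93}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
We treat each component separately, so let $G$ be connected with at least one edge. Its diameter $D$ is at most $2\OPT$. We build a BFS tree, whose depth $h$ is between $D/2$ and $D$, and we try the values $K=h,2h,4h,\dots$ in turn. Let $V_K$ be the set of nodes of degree more than $K$. We apply Lemma~\ref{lem:cand} to $G-V_K$ with $N=K$ and $\eps=1/(K+1)$, select the lightest of the covers, and add $V_K$ to it. This takes $O(K)$ rounds and always yields a cover of $G$. We stop if its weight is at most $K$.

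Suppose that $\OPT\le K$. Then every optimal cover contains $V_K$, and \eqref{eq:N} holds for $G-V_K$. The computed cover has weight less than $\OPT+1$, so it is optimal and we stop. Conversely, we can only stop if $\OPT\le K$. The last value of $K$ is at most $2\OPT$, which gives the time bound.
\end{proof}

\section{Algorithms for Graphs of Arbitrary Diameter}\label{sec:general}

As in~\cite{FK20,FFK21}, we let a constant-factor approximation guide the clustering. We cluster in $J$ phases of decreasing precision. Let
\[
s_0=\lceil88/\eps\rceil,\qquad J=\lceil\log_2s_0\rceil,\qquad s_j=\lceil(3/4)^js_0\rceil\quad\text{for }0\le j<J.
\]
Since $(3/4)^js_0\le s_j\le2(3/4)^js_0$, we have
\begin{equation}\label{eq:sum}
\sum_{j<J}s_j=O(1/\eps)\qquad\text{and}\qquad\sum_{j<J}s_j\big(\log(2+n/s_j)+j\big)=O\Big(\frac{\log(2+\eps n)}{\eps}\Big).
\end{equation}
The next lemma is common to the randomized and the deterministic algorithm.

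\begin{lemma}\label{lem:frame}
Suppose that for each $j<J$ and each mass function $\mu$, we can compute an $(s_j,t_j)$-routable $s_j$-carving of the bipartite graph $G$ in $t_j$ rounds. Then we can compute a vertex cover $C$ in $O\big(\frac{\log(2+\eps n)}{\eps}+\sum_jt_j\big)$ rounds, using one carving for each $j$ and no further randomness. If each of these carvings has residue at most $\mu(V)/2$, then $w(C)\le(1+\eps)\OPT$. If the residue bound holds in expectation for every $\mu$, then $\mathbb{E}[w(C)]\le(1+\eps)\OPT$.
\end{lemma}

\begin{proof}
We first compute a cover $C_0$ of weight at most $4\OPT$. This takes $O(\log n)$ rounds deterministically (see~\cite[Section~3.1]{FFK21}), which is within our bound because $\log n\le\log(2+\eps n)+\log(1/\eps)$.

Let $V_0=V$. In phase $j$, a node $v\in C_0\cap V_j$ has mass $w_v$, and all other nodes have mass $0$. Let $W_j$ be the total mass. We compute an $s_j$-carving $\calX$ of $G$. Each node of $V_j$ that lies in a set of $\calX$ chooses the one with the smallest name. The nodes that choose the same set form a \emph{cluster}, and the remaining nodes of $V_j$ form $V_{j+1}$. Thus, $W_{j+1}$ is the residue of $\calX$. We add the following nodes to $C$.
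\begin{enumerate}
\item[(i)] For each edge of $G[V_j]$ that leaves a cluster, we add those of its endpoints that are in $C_0$.
\item[(ii)] For each cluster $S$, we add a $(1+1/s_j)$-approximate cover of $G[S]$.
\end{enumerate}
For (ii), we run the algorithm of Lemma~\ref{lem:cand} with $N=n$ in all clusters in parallel. Each cluster takes its bipartition from its set in $\calX$ and compares its $O(s_j)$ covers in $O(t_j)$ rounds. After the last phase, we add $C_0\cap V_J$. The time bound follows from~\eqref{eq:sum}.

To see that $C$ is a cover, consider an edge and the first phase in which one of its endpoints is clustered. The edge is covered by (i) or (ii) in that phase. If there is no such phase, it is covered by $C_0\cap V_J$.

The two endpoints of an edge in (i) do not lie in exactly the same sets of $\calX$, so both belong to some $\partial X$. Step (i) therefore costs at most $6W_j/s_j$. The clusters of all phases are disjoint, so their optimal cover weights sum to at most $\OPT$. For the clusters of phase $j$, they also sum to at most $W_j$, because $C_0\cap V_j$ covers $G[V_j]$. Hence,
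\[
w(C)\le\OPT+\sum_{j<J}\frac{7W_j}{s_j}+W_J.
\]
If $W_j\le2^{-j}\cdot4\OPT$ for all $j$, the right-hand side is at most $(1+88/s_0)\OPT\le(1+\eps)\OPT$. The same calculation applies to the expectations.
\end{proof}

Both constructions of carvings start from \emph{cells of depth $d$}. By this we mean disjoint node sets, each of which has a rooted spanning tree of depth at most $d$. A node $v$ is \emph{$s$-padded} if $\ball(v,s)$ is contained in one cell.

\begin{lemma}\label{lem:cells}
Given cells of depth $d$ and a mass function $\mu$, we can compute in $O(d+s)$ rounds an $(s,O(d+s))$-routable family that covers all $s$-padded nodes and satisfies $\sum_X\mu(\partial X)\le2\mu(V)/s$.
\end{lemma}

\begin{proof}
For a node $v$ in a cell $Y$, let $h(v)\in\{1,2,\dots,\infty\}$ be its distance from $V\setminus Y$. The values up to $s+1$ are found in $O(s)$ rounds. For $1\le i\le s$, let $X_i=\{v\in Y:h(v)>i\}$. Then $\partial X_i\subseteq\{v\in Y:h(v)\in\{i,i+1\}\}$. The cell computes the masses of these $s$ sets over its tree and picks an index for which the mass is at most $2\mu(Y)/s$. The set $X_i$ is named after the root, and its nodes are colored by the parity of their depth.
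\end{proof}

\subsection{The Randomized Carving}

We use the random shifts of~\cite{MPX13}. Sampling the centers first replaces $\log n$ by $\log(2+n/s)$.

\begin{lemma}\label{lem:mpx}
Suppose that every component has at least $4s$ nodes. For some $R=O(s\log(2+n/s))$, cells of depth $R$ can be computed in $O(R)$ rounds such that each node $v$ is $s$-padded with probability at least $15/16$. Whether $v$ is $s$-padded depends only on the random choices in $\ball(v,R)$.
\end{lemma}

\begin{proof}
Let $\beta=1/(100s)$, $M=\lceil\beta^{-1}\ln(100n/s)\rceil$, and $R=M+6s$. Each node becomes a center with probability $1/s$. A center $u$ draws an integer $\xi_u\ge0$ with $\Pr[\xi_u\ge i]=(1-\beta)^i$ and truncates it at $M$. A node $v$ joins the center that maximizes $\xi_u-\dist(u,v)$, with ties broken by identifier, provided that the maximum is at least $-5s$. If $v$ joins $u$, then so does every node on a shortest path between them. The cells and their trees can thus be found by one BFS of $M+5s$ steps, in which $u$ starts at time $M-\xi_u$. The claim about dependence is immediate.

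The probability that any shift is truncated is at most $(n/s)\ee^{-\beta M}\le1/100$. The probability that $\ball(v,4s)$ contains no center is at most $\ee^{-4}$. Now fix a set of centers that meets this ball, and consider the untruncated shifts. For a center $u$ in the component of $v$, condition on all other shifts, and let $i_u\ge0$ be the least shift with which $u$ wins at $v$. Then
\[
\Pr[\xi_u\ge i_u+2s+1]=(1-\beta)^{2s+1}\Pr[\xi_u\ge i_u].
\]
Taking expectations and summing over $u$, we see that the winner leads by more than $2s$ with probability at least $(1-\beta)^{2s+1}\ge0.97$. In that case, it wins on all of $\ball(v,s)$, with values at least $-5s$. Finally, $0.01+\ee^{-4}+0.03<1/16$.
\end{proof}

We need two communication tools. The first is the source detection algorithm of Lenzen and Peleg~\cite{LP13}. If every node has at most $k$ marked nodes within distance $r$, it lets every node learn these nodes and its distances to them in $O(r+k)$ rounds.

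The second is pipelined flooding (cf.~\cite{Top85}). Nodes start with distinct, totally ordered tokens of $O(\log n)$ bits. In each round, every node sends to all neighbors the smallest token that it knows and has not yet sent.

\begin{lemma}\label{lem:flood}
If a token $z$ starts at distance $d$ from $v$, then by the end of round $d+i$, node $v$ has sent $z$ or at least $i$ smaller tokens.
\end{lemma}

\begin{proof}
The cases $d=0$ and $i=0$ are clear. Otherwise, let $u$ be the neighbor of $v$ on a shortest path to the origin of $z$. By induction, after round $d+i-1$, node $u$ has sent $z$ or $i$ smaller tokens, and $v$ has sent $z$ or $i-1$ smaller tokens. If the claim does not already hold, then $v$ knows an unsent token that is at most $z$, and it sends such a token in round $d+i$.
\end{proof}

\begin{lemma}\label{lem:randcarve}
Suppose that every component has at least $4s$ nodes, and let $1\le m=O(\log n)$ be an integer. For some $t=O(s(\log(2+n/s)+m))$, there is a randomized $t$-round algorithm that always computes an $(s,t)$-routable $s$-carving. The residue is at most $\mu(V)/2$ in expectation, and also with probability at least $1-3\cdot2^{-m}$.
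\end{lemma}

\begin{proof}
Let $W=\mu(V)$. The first part of the carving comes from Lemmas~\ref{lem:mpx} and~\ref{lem:cells}. Its boundaries have total mass at most $2W/s$, and it already makes the expected residue at most $W/16$. The second part consists of balls. With $R$ from Lemma~\ref{lem:mpx}, let
\[
K=16m,\qquad k=64K,\qquad L=ks,\qquad R_1=4R+L,\qquad R_2=R_1+L.
\]

\smallskip\noindent\textbf{Choosing the balls.}
Each node $v$ creates $16k\mu_v$ tokens. The tokens are ordered by independent uniform keys, with ties broken by identifier and serial number. A key range of size $n^{O(1)}$ ensures that ties occur with probability at most $2^{-m}$. Each token $z$ also gets an independent uniform radius $r_z\in\{4R,\dots,R_1-1\}$. We write $o_z$ for the node that created $z$.

We flood the tokens for $2R_2+k$ rounds. A token $z$ \emph{survives} if $o_z$ then knows fewer than $k$ smaller tokens. The $k$ smallest tokens of the whole graph survive. By Lemma~\ref{lem:flood}, $z$ does not survive if $k$ smaller tokens start within distance $2R_2$ of $o_z$. Hence, \emph{at most $k$ survivors start in any ball of radius $R_2$}.

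A survivor $z$ is \emph{accepted} if
\begin{equation}\label{eq:accept}
\mu\big(\{v:\dist(o_z,v)\in\{r_z,r_z+1\}\}\big)\le\frac4L\,\mu\big(\ball(o_z,R_1)\big).
\end{equation}
By Markov's inequality, at least half of the possible radii satisfy~\eqref{eq:accept}. For each accepted token $z$, we add $X_z=\ball(o_z,r_z)$ to the carving. It is named after $z$ and colored by the parity of the distance from $o_z$. The left-hand side of~\eqref{eq:accept} is at least $\mu(\partial X_z)$, and each node lies in $\ball(o_z,R_1)$ for at most $k$ survivors. Thus, $\sum_z\mu(\partial X_z)\le4kW/L=4W/s$, and the two parts together form an $s$-carving.

\smallskip\noindent\textbf{Communication.}
By source detection, each node learns its distance to all origins of survivors within distance $R_1$. Next, every survivor starts $s$ numbered copies of itself, which carry its radius, and we flood the copies for $R_2$ rounds. At most $ks=L$ copies start within distance $R_2$ of any node, and no other copy can reach that node. By Lemma~\ref{lem:flood}, each copy of $z$ therefore reaches all of $\ball(o_z,R_1)$.

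The edges over which the nodes first receive a given copy form a tree rooted at its origin. If we replay the flooding backwards in time, each node hears from all its children in this tree before it reports to its parent. Each edge still carries at most one message per round and direction. In this way, we compute one sum for each copy, and one more flooding announces the results. We can thus test~\eqref{eq:accept} in $O(R_2)$ rounds, and the balls are $(s,O(R_2))$-routable. This proves the time bounds.

\smallskip
To bound the residue, we may assume that $W\ge1$. Call a node $v$ \emph{heavy} if $\mu(\ball(v,2R))>W/K$, and \emph{light} otherwise.

\smallskip\noindent\textbf{Heavy nodes.}
Condition on distinct keys, so that the order of the tokens is uniform. We expose the $k$ smallest tokens one by one, together with their radii. Let $H$ be the current set of heavy nodes that lie in no ball of an exposed accepted token. Call a step a \emph{hit} if its token starts in $H$ and is accepted. The origins of any two hits are more than $4R$ apart, so their balls of radius $2R$ are disjoint. As the origins are heavy, there are fewer than $K$ hits.

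While $\mu(H)\ge W/8$, the set $H$ holds at least $2kW-k\ge kW$ unexposed tokens, out of $16kW$ tokens in total. The next step is then a hit with probability at least $1/32$. The probability that $\mu(H)\ge W/8$ after all $k$ steps is therefore at most
\[
\Pr[\mathrm{Bin}(k,1/32)<K]\le\ee^{-K/4}\le2^{-m},
\]
by a Chernoff bound.

\smallskip\noindent\textbf{Light nodes.}
Let $\psi W$ be the mass of the light nodes that are not $s$-padded. Draw $v_1,\dots,v_m$ independently from the distribution $\mu/W$. Then $\mathbb{E}[\psi^m]$ is the probability that all $v_i$ are light and not $s$-padded. Call $v_i$ \emph{fresh} if it is more than $2R$ away from $v_1,\dots,v_{i-1}$. Let $\omega_i=0$ if $v_i$ is heavy, $\omega_i=1/16$ if it is light and fresh, and $\omega_i=1$ otherwise. Given the $v_i$, the fresh nodes are padded independently, by Lemma~\ref{lem:mpx}. Hence, $\mathbb{E}[\psi^m]\le\mathbb{E}[\omega_1\cdots\omega_m]$.

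Given any light nodes $v_1,\dots,v_{i-1}$, the node $v_i$ fails to be fresh with probability at most $m/K=1/16$. The conditional expectation of $\omega_i$ is then at most $1/8$. It follows that $\mathbb{E}[\psi^m]\le8^{-m}$, and Markov's inequality gives $\Pr[\psi\ge1/4]\le2^{-m}$.

\smallskip
Altogether, the residue is at most $W/8+W/4$ with probability at least $1-3\cdot2^{-m}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rand}}]
A component with fewer than $4s_0$ nodes recognizes this in $O(s_0)$ rounds, by building a BFS tree and counting, and it is solved with Theorem~\ref{thm:diam}. To the rest of the graph, we apply Lemma~\ref{lem:frame}. In phase $j$, we use Lemma~\ref{lem:randcarve} with $s=s_j$ and $m=\lceil\log_2(1/\delta)\rceil+j+3$. The failure probabilities sum to at most $\delta$, and \eqref{eq:sum} gives the running time.
\end{proof}

\begin{corollary}\label{cor:ldd}
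For every $n$-node graph and $\eps\in(0,1]$, there is an $O\big(\frac{\log n}{\eps}\big)$-round \CONGEST algorithm that deletes some nodes and splits the others into pairwise non-adjacent sets of diameter $O\big(\frac{\log n}{\eps}\big)$, measured in $G$. With probability $1-1/\poly(n)$, it deletes at most $\eps n$ nodes.
\end{corollary}

\begin{proof}
The carvings use bipartiteness only for their colorings, which we now ignore. Each component with fewer than $4s_0$ nodes becomes one set. On the rest, we run the phases above with $C_0=V$, unit weights, and $\delta=1/\poly(n)$. We omit step (ii), and we delete $V_J$ and the nodes selected in step (i). This separates the clusters. If all phases succeed, at most $\sum_j6\cdot2^{-j}n/s_j+2^{-J}n\le19n/s_0\le\eps n$ nodes are deleted.
\end{proof}

\subsection{The Deterministic Carving}

We use the following result of Ghaffari, Grunau, Haeupler, Ilchi, and Rozho\v{n}, which is the combination of parts (A) and (B) in Section~3 of the arXiv version of~\cite{GGHIR23}. Let $n$ be a known upper bound on the number of nodes, and let $h\ge2$. In $\tilde O(h\log^2n)$ \CONGEST rounds, one can deterministically compute node sets that have pairwise distance at least $h$, induce subgraphs of diameter $O(h\log n)$, and together contain an $\Omega(1/\log\log n)$ fraction of the nodes.

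\begin{lemma}\label{lem:detcarve}
For some $t=\tilde O(s\log^2n)$, an $(s,t)$-routable $s$-carving with residue at most $\mu(V)/2$ can be computed deterministically in $t$ rounds.
\end{lemma}

\begin{proof}
We perform $p=O(\log\log n)$ repetitions and let $s'=ps$. In one repetition, let $\mu'$ be the restriction of $\mu$ to the nodes that are not yet covered, and assume that $\mu'(V)\ge1$. Each node $v$ simulates $c_1n^2\mu'_v$ new leaves attached to it, where $c_1$ is a large constant. The enlarged graph has $n^{O(1)}$ nodes, and we apply the result above to it with $h=2s'+3$. The $n$ original nodes are negligible in number, so the resulting sets contain an $\Omega(1/\log\log n)$ fraction of the leaves.

We extend each set by $s'+1$ hops and then drop the leaves. This gives cells of depth $O(s'\log n)$ in $G$. Every node that had a leaf in one of the sets is $s'$-padded, and these nodes carry an $\Omega(1/\log\log n)$ fraction of $\mu'$. We now apply Lemma~\ref{lem:cells} with $s'$ and the original mass function $\mu$.

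For a suitable $p$, the union of the $p$ families has residue at most $\mu(V)/2$. Its boundaries have total mass at most $p\cdot2\mu(V)/s'=2\mu(V)/s$. For routing, the $p$ families take turns.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:det}}]
We combine Lemmas~\ref{lem:frame} and~\ref{lem:detcarve}. By~\eqref{eq:sum}, $\sum_jt_j=\tilde O\big(\frac{\log^2n}{\eps}\big)$.
\end{proof}

\section{The Lower Bound}

We combine two known ideas: comparing a bipartite and a non-bipartite graph of high girth~\cite{BHKK16}, and subdividing edges to gain a factor of $1/\eps$~\cite{FFK21}. See also~\cite{CL23}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Let $n_0=\lfloor\eps n\rfloor\ge3$. There is a graph $H$ with $\nu\le n_0$ nodes, at most $80\nu$ edges, girth $\Omega(\log n_0)$, and no vertex cover of size less than $2\nu/3$. For bounded $n_0$, a triangle will do. For large $n_0$, we use the argument of Erd\H{o}s~\cite{Erd59}. With positive probability, the random graph $G(n_0,100/n_0)$ has at most $60n_0$ edges, no independent set with at least $n_0/4$ nodes, and at most $n_0/4$ cycles shorter than $\frac1{10}\ln n_0$. We delete one node from each such cycle.

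Let $\eps_0=1/960$ and $h=\lfloor\eps_0/\eps\rfloor\ge1$. We obtain $H'$ by subdividing every edge of $H$ with $2h$ new nodes. It has $n'=\nu+2h|E(H)|$ nodes, and $\eps n'\le\nu/4$. A cover of $H'$ contains at least $h$ of the new nodes of each edge, and at least $h+1$ if it contains neither original endpoint. Its size is therefore at least $2\nu/3+h|E(H)|=n'/2+\nu/6$.

Let $G$ be the bipartite double cover $H'\times K_2$, filled up to $n$ nodes with isolated nodes. This is possible because $2n'\le n$. We have $\OPT(G)\le n'$. Consider an algorithm that takes $T$ rounds, where $2T+4$ is less than the girth of $H'$. We run it on both $G$ and $H'$, with uniformly random distinct identifiers from $\{1,\dots,n\}$ and with $n$ as the announced size. The joint view of the endpoints of an edge of $H'$ is a tree, and it has the same distribution as for either copy of the edge in $G$. The output on $H'$ is thus a cover with probability $1$, and each node of $H'$ is chosen with the same probability as each of its two copies. The expected output size on $G$ is consequently at least $n'+\nu/3>(1+\eps)n'$.

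An algorithm with ratio $1+\eps$ must therefore have $2T+4$ at least as large as the girth of $H'$. This girth is at least $9$, and it is $\Omega(h\log n_0)=\Omega\big(\frac{\log(2+\eps n)}{\eps}\big)$.
\end{proof}

\end{document}
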